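\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Circulant Hadamard matrices with many parameters]{Circulant complex Hadamard matrices with many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove the dimension conjecture for circulant complex Hadamard matrices, or equivalently for bi-unimodular (CAZAC) sequences. Let $m^2$ be the largest square dividing $n$. The classical families of order $n$ have $m-1$ free phases, and the conjecture asserts that no family has more. First, we use conference matrices to construct a family with $m$ phases in order $p(p+1)^2$ for every odd prime $p$. In particular, we write down a $4$-parameter family of order $48$. Second, we show that the conjectured value is not correct even up to a constant factor: for every $C$ there is a set of orders of positive lower density in which more than $Cm$ phases can be introduced. All of our families are affine.
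\end{abstract}

\maketitle

\section{Introduction}

A sequence of $n$ complex numbers of modulus one is called \emph{bi-unimodular} if its discrete Fourier transform also has modulus one. Such sequences are precisely the first rows of circulant complex Hadamard matrices. They are known in signal processing as CAZAC or unimodular perfect sequences, and they correspond to the unimodular solutions of Bj\"orck's equations for cyclic $n$-roots \cite{Bj}. For a survey see the first section of \cite{FR}.

The bi-unimodular sequences of length $n$ with first entry $1$ form a real algebraic set, and a basic step towards their classification is to find its dimension $D(n)$. Let $m(n)$ be the largest integer whose square divides $n$. The constructions of Backelin \cite{Ba} and of Bj\"orck and Saffari \cite{BS} show that $D(n)\geq m(n)-1$; see also \cite{AV}. Mow's unified construction \cite{Mow}, which contains the Frank, Chu and Milewski sequences, has the same number of free phases. The \emph{dimension conjecture}, which to our knowledge goes back to Gabidulin (see \cite{Ga,GS}), states that
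\begin{equation}\label{conj}
D(n)=m(n)-1\qquad\text{for every }n.
\end{equation}
Its special case $m(n)=1$ is the finiteness conjecture of Bj\"orck and Saffari \cite{BS}. Haagerup \cite{Ha} proved \eqref{conj} for prime $n$, and the determination of all cyclic $8$-roots \cite{BF} and $9$-roots \cite{Fa} confirms it in those orders. We know of no earlier family of bi-unimodular sequences with more than $m(n)-1$ parameters.

In this paper we show that \eqref{conj} is false. Theorem \ref{first} gives infinitely many counterexamples, beginning with $D(48)\geq4$, and Theorem \ref{main} shows that
\[
\sup_n\frac{D(n)}{m(n)}=\infty .
\]
The classical families cut a sequence into its $m(n)$ residue classes modulo $m(n)$ and give each class a phase of its own. We cut it into smaller parts by means of Legendre symbols at the primes of the squarefree part of $n$, and use conference matrices to fill the holes left by the zeros of these symbols. The method needs a square factor, so it does not decide the case $m(n)=1$.

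\section{Preliminaries}

We begin with the notation. Put $e(t)=e^{2\pi\ii t}$ and, for $f:\Z_n\to\mathbb{C}$,
\[
\widehat f(\xi)=\frac1{\sqrt n}\sum_{x\in\Z_n}f(x)e(-x\xi/n).
\]
We call $x$ the time variable and $\xi$ the frequency variable. The eigenvalues of the circulant matrix $[f(j-i)]$ are the numbers $\sqrt n\,\widehat f(\xi)$, so this matrix is a complex Hadamard matrix if and only if $|f|=|\widehat f|=1$. For an odd prime $p$ we write $\Z_p^*=\Z_p\setminus\{0\}$, and $\chi_p$ is the Legendre symbol. Euler's function is denoted by $\varphi$.

\begin{definition}
Let $S,T\subseteq\Z_n$ be nonempty. A function $u$ on $\Z_n$ is flat of type $(S,T)$ if $|u|$ is the indicator function of $S$ and $|\widehat u|$ is a constant multiple of the indicator function of $T$. If in addition $|S|=|T|$, then $u$ is called a piece.
\end{definition}

By Parseval's identity the constant is $\sqrt{|S|/|T|}$, so for a piece it is $1$.

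\begin{definition}
A mosaic of length $n$ is a collection of pieces on $\Z_n$, of types $(S_1,T_1),\dots,(S_k,T_k)$, such that both $S_1,\dots,S_k$ and $T_1,\dots,T_k$ are partitions of $\Z_n$.
\end{definition}

As in \cite{TZ}, a $d$-parameter \emph{affine family} is a set of bi-unimodular sequences $\{fe^{\ii R}:R\in V\}$, where $V$ is a $d$-dimensional linear space of real functions. We normalize by $f(0)=1$ and $R(0)=0$. The first half of the next lemma is the mechanism behind the families of \cite{Ba,BS}. Disjointness of supports in time and in frequency also plays a central role in \cite{Ha} and \cite{Zh}.

\begin{lemma}\label{phases}
A mosaic of length $n$ with $k$ pieces yields a $(k-1)$-parameter affine family, and hence $D(n)\geq k-1$. Conversely, every affine family is contained in one of this kind.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be the pieces and let $|z_1|=\dots=|z_k|=1$. At every point exactly one term of $\sum z_ju_j$ is nonzero, and it has modulus one. The same holds for $\sum z_j\widehat u_j$. Thus $\sum z_ju_j$ is bi-unimodular, and normalizing it fixes just one of the $z_j$.

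Conversely, given $f$ and $V$, choose $R\in V$ which separates every two points separated by some member of $V$. Let $\lambda_1,\dots,\lambda_k$ be the distinct values of $R$, and let $u_j$ be equal to $f$ where $R=\lambda_j$ and to $0$ elsewhere. For fixed $\xi$ we have
\[
\Bigl|\sum_je^{\ii t\lambda_j}\widehat u_j(\xi)\Bigr|^2=1\qquad\text{for all real }t.
\]
If two or more of the numbers $\widehat u_j(\xi)$ were nonzero, then the difference between the largest and the smallest of the corresponding $\lambda_j$ would occur as a nonzero frequency on the left. So exactly one of them is nonzero, and it has modulus one. Hence the $u_j$ form a mosaic, and every member of $V$ is constant on their supports.
\end{proof}

\begin{rem}
These parameters survive the usual equivalence of Hadamard matrices. An equivalence class contains only finitely many dephased matrices, and if the circulants of two normalized sequences $f$ and $f'$ have the same dephased form, then $f'/f$ is one of the $n$ characters of $\Z_n$.
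\end{rem}

If $n_1$ and $n_2$ are coprime, we identify $\Z_{n_1n_2}$ with $\Z_{n_1}\times\Z_{n_2}$. In time we use the Chinese remainder theorem, and in frequency we use $\xi=n_2\xi_1+n_1\xi_2$. Then $\widehat{u_1\otimes u_2}=\widehat u_1\otimes\widehat u_2$, so the tensor product of flat functions of types $(S_1,T_1)$ and $(S_2,T_2)$ is flat of type $(S_1\times S_2,T_1\times T_2)$. We shall use the following standard flat functions:
\begin{itemize}
\item the point mass $\delta_x$, of type $(\{x\},\Z_n)$;
\item the character $x\mapsto e(x\xi/n)$, of type $(\Z_n,\{\xi\})$;
\item the Gauss sequence, $e(x^2/n)$ for odd $n$ and $e(x^2/(2n))$ for even $n$, of type $(\Z_n,\Z_n)$;
\item the Legendre symbol $\chi_p$, of type $(\Z_p^*,\Z_p^*)$.
\end{itemize}

\begin{definition}
A conference sequence of length $v$ is a flat function of type $(\Z_v\setminus\{0\},\Z_v)$, that is, the first row of a circulant complex conference matrix.
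\end{definition}

Two known series of such sequences will be needed. The first is a rescaling of the negacyclic conference matrices of Delsarte, Goethals and Seidel \cite{DGS}, and the second is due to Et-Taoui \cite{Et}. We include the short proofs.

\begin{lemma}\label{conference}
A conference sequence of length $v$ exists if
\begin{itemize}
\item[i)] $v=p+1$ for an odd prime $p$, or
\item[ii)] $v$ is a prime and $v\equiv1\pmod4$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $\theta$ be a primitive element of $\F_{p^2}$, and let $L:\F_{p^2}\to\F_p$ be an $\F_p$-linear form with kernel $\F_p$. Put
\[
c(j)=\chi_p(L(\theta^j))\,e(j/(2v)).
\]
Since $\theta^v$ is a primitive element of $\F_p$, both factors change sign when $j$ is increased by $v$. So $c$ is a function on $\Z_v$, and it vanishes only at $0$. If $v\nmid k$, then the forms $L(y)$ and $L(\theta^ky)$ are linearly independent, whence
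\[
(p-1)\sum_{j\in\Z_v}c(j+k)\overline{c(j)}
=e(k/(2v))\sum_{y\in\F_{p^2}}\chi_p(L(\theta^ky))\chi_p(L(y))=0.
\]
Therefore $|\widehat c\,|$ is constant.

ii) Put $c(0)=0$ and $c(j)=(1+\ii\sqrt{v-2}\,\chi_v(j))/\sqrt{v-1}$ for $j\neq0$. Then $\sqrt v\,\widehat c(0)=\sqrt{v-1}$. For $\xi\neq0$ the quadratic Gauss sum gives
\[
\sqrt v\,\widehat c(\xi)=\frac{-1\pm\ii\sqrt{v(v-2)}}{\sqrt{v-1}},
\]
and this also has modulus $\sqrt{v-1}$.
\end{proof}

\section{Constructing mosaics from conference matrices}

In this section we reduce the construction of a mosaic of length $m^2s$, where $\gcd(m,s)=1$, to a tiling problem in $\Z_m\times\Z_s$. We then solve this problem in the simplest case. For $X\subseteq\Z_m$ let $\widetilde X$ be the set of elements of $\Z_{m^2}$ whose residue modulo $m$ lies in $X$.

\begin{definition}
Let $v$ divide $m$. A full line of order $v$ is a coset of the subgroup of order $v$ of $\Z_m$. If a conference sequence of length $v$ exists, then such a coset with one point removed is a punctured line of order $v$. A line is a set of either kind.
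\end{definition}

In particular, single points are lines of order $1$.

\begin{lemma}\label{lines}
If $X$ and $Y$ are lines of coprime orders in $\Z_m$, then there is a flat function of type $(\widetilde X,\widetilde Y)$ on $\Z_{m^2}$.
\end{lemma}

\begin{proof}
Let $v$ and $w$ be the orders of $X$ and $Y$. Translating a function $u$ does not change $|\widehat u|$, and multiplying it by a character translates $\widehat u$ without changing $|u|$. So we may assume that both cosets are subgroups, and that any removed point is $0$. Let $\alpha$ be the Gauss sequence of length $v$ if $X$ is full, and a conference sequence of length $v$ if $X$ is punctured. Choose $\beta$ of length $w$ in the same way for $Y$. In all cases $|\widehat\alpha|$ and $|\widehat\beta|$ are nonzero constants.

Consider the integers
\[
t_i=\frac{iwm}{v}\quad(0\leq i<v),\qquad
\xi_j=\frac{jvm}{w}\quad(0\leq j<w).
\]
As $\gcd(v,w)=1$, their residues modulo $m$ run through the two subgroups. Moreover, $t_i\xi_j$ is divisible by $m^2$. For $y\in\Z_m$ define
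\[
u(t_i+my)=\alpha(i)\sum_{j}\beta(j)e(\xi_jy/m)=\sqrt w\,\alpha(i)\widehat\beta(-vy),
\]
and put $u=0$ at all other points. Then $|u|$ is a nonzero constant on $\widetilde X$ and vanishes elsewhere. Furthermore,
\[
\widehat u(\xi)=\sum_{i,j}\alpha(i)\beta(j)e(-t_i\xi/m^2)\cdot
\frac1m\sum_{y\in\Z_m}e((\xi_j-\xi)y/m).
\]
This is $0$ unless $\xi=\xi_j+mz$ for some $j$ and $z$, and in that case
\[
\widehat u(\xi_j+mz)=\beta(j)\sum_i\alpha(i)e(-iwz/v)=\sqrt v\,\beta(j)\widehat\alpha(wz).
\]
So $|\widehat u|$ is a nonzero constant on $\widetilde Y$ and vanishes elsewhere. A scalar multiple of $u$ is the required function.
\end{proof}

\begin{definition}
Let $\gcd(m,s)=1$. An $(m,s)$-box is a pair
\[
[\,X\times S\mid Y\times T\,]
\]
of subsets of $\Z_m\times\Z_s$, called its time side and its frequency side, such that
\begin{itemize}
\item[i)] $X$ and $Y$ are lines of coprime orders in $\Z_m$;
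\item[ii)] there is a flat function of type $(S,T)$ on $\Z_s$;
\item[iii)] $|X||S|=|Y||T|$.
\end{itemize}
Two boxes are disjoint if their time sides are disjoint and their frequency sides are disjoint.
\end{definition}

\begin{corollary}\label{boxes}
If the time sides of $k$ pairwise disjoint $(m,s)$-boxes cover $\Z_m\times\Z_s$, then there is a mosaic of length $m^2s$ with $k$ pieces.
\end{corollary}

\begin{proof}
By iii) the frequency sides also cover $\Z_m\times\Z_s$. For each box, take the tensor product of the functions provided by Lemma \ref{lines} and by ii). It is flat of type $(\widetilde X\times S,\widetilde Y\times T)$, and it is a piece by iii).
\end{proof}

The $m$ boxes $[\,\{i\}\times\Z_s\mid\{i\}\times\Z_s\,]$ give a classical $(m-1)$-parameter family. Punctured lines allow a finer tiling.

\begin{theorem}\label{first}
Let $p$ be an odd prime, and let $m$ be a multiple of $p+1$ which is not divisible by $p$. Then there is an affine family of circulant complex Hadamard matrices of order $n=pm^2$ with
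\[
m-1+\frac{m}{p+1}
\]
parameters. In particular, \eqref{conj} fails for $n$.
\end{theorem}

\begin{proof}
Split $\Z_m$ into $m/(p+1)$ full lines of order $p+1$. Let $L$ be one of them, choose $o\in L$, and put $X=L\setminus\{o\}$. By Lemma \ref{conference} the set $X$ is a punctured line, and $|X|=p$. Hence the following are $(m,p)$-boxes:
\begin{gather*}
[\,\{i\}\times\Z_p^*\mid\{i\}\times\Z_p^*\,]\qquad(i\in X),\\
[\,X\times\{0\}\mid\{o\}\times\Z_p\,],\qquad
[\,\{o\}\times\Z_p\mid X\times\{0\}\,].
\end{gather*}
The flat functions on $\Z_p$ are $\chi_p$, $\delta_0$ and the constant $1$, respectively. The time sides of these $p+2$ boxes partition $L\times\Z_p$, and so do their frequency sides. Letting $L$ vary, we get $m+m/(p+1)$ boxes. Now apply Corollary \ref{boxes} and Lemma \ref{phases}, and note that $m(n)=m$.
\end{proof}

The smallest instance is $p=3$, $m=4$. Put
\[
\zeta=e(1/8),\qquad \rho=(\sqrt2+\ii)/\sqrt3 .
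\]
Starting from the conference sequence $(0,\zeta,\ii,\bar\zeta)$ we obtain the array
\[
\setlength{\arraycolsep}{3pt}
\left[\begin{array}{rrrrrrrrrrrr}
\rho&-\rho&-\bar\rho&\bar\rho&\rho&-\rho&-\bar\rho&\bar\rho&\rho&-\rho&-\bar\rho&\bar\rho\\
a&-\ii a&\zeta d&-\ii a&-a&\zeta d&-a&\ii a&\zeta d&\ii a&a&\zeta d\\
-b&\ii d&b&b&\ii d&-b&-b&\ii d&b&b&\ii d&-b\\
\bar\zeta d&-\ii c&c&\bar\zeta d&c&\ii c&\bar\zeta d&\ii c&-c&\bar\zeta d&-c&-\ii c
\end{array}\right].
\]
Read column by column, it is a bi-unimodular sequence of length $48$ for all $a,b,c,d$ of modulus one. Division by $\rho$ normalizes it. Thus $D(48)\geq4$, whereas \eqref{conj} predicts $3$.

\section{Constructing mosaics with many pieces}

The families of Theorem \ref{first} have fewer than $\frac54m(n)$ parameters. In this section we replace $\frac54$ by an arbitrary constant. The first step is to show that we need not find an exact tiling: any collection of disjoint boxes can be completed after enlarging $m$, at the cost of a bounded factor.

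\begin{proposition}\label{completion}
Let $m_0$ and $s$ be coprime odd numbers, and suppose that there are $k$ pairwise disjoint $(m_0,s)$-boxes. Then for some $m$ coprime to $s$ there is a mosaic of length $m^2s$ with at least $km/(3m_0)$ pieces.
\end{proposition}

\begin{proof}
Choose a multiple $\kappa_0$ of $4$ such that $\gcd(\kappa_0,sm_0)=1$ and $\gcd(\kappa_0s+1,m_0)=1$. This is possible, since at most two residues are forbidden modulo each of the odd primes involved. By Dirichlet's theorem there is a prime $r\equiv\kappa_0s+1\pmod{4s^2m_0}$. Then
\[
r=\kappa s+1,\qquad 4\mid\kappa,
\]
and the numbers $m_0$, $r$, $2\kappa$, $s$ are pairwise coprime. By Lemma \ref{conference} there is a conference sequence of length $r$. Put $m=2\kappa rm_0$, so that
\[
\Z_m=\Z_{m_0}\times\Z_r\times\Z_{2\kappa}.
\]
Let $E$ and $O$ be the sets of even and of odd elements of $\Z_{2\kappa}$. The $m_0r$ sets $\{i\}\times\{j\}\times O$ are disjoint full lines of order $\kappa$, which we call \emph{spare lines}. Let $U$ and $V$ be the subsets of $\Z_{m_0}\times\Z_s$ left uncovered by the time sides and by the frequency sides of the given boxes. We choose $(m,s)$-boxes in three steps.

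\textbf{STEP 1.} For every given box $[\,X\times S\mid Y\times T\,]$ and every $q\in\Z_r^*\times E$, take
\[
[\,(X\times\{q\})\times S\mid(Y\times\{q\})\times T\,].
\]
The sets $X\times\{q\}$ and $Y\times\{q\}$ are lines of the same orders as $X$ and $Y$. So these are pairwise disjoint boxes, and their number is
\[
k(r-1)\kappa=\frac{r-1}{2r}\cdot\frac{km}{m_0}\geq\frac{km}{3m_0}.
\]

\textbf{STEP 2.} For $i\in\Z_{m_0}$ and $h\in E$ let $P_{i,h}=\{i\}\times\Z_r^*\times\{h\}$, a punctured line of order $r$. Since $|U||E|\leq m_0s\kappa<m_0r$, we can assign distinct spare lines $Y$ to the pairs $((i,x),h)\in U\times E$. For every such pair take
\[
[\,P_{i,h}\times\{x\}\mid Y\times\Z_s\,].
\]
This is a box: the orders $r$ and $\kappa$ are coprime, $\delta_x$ has type $(\{x\},\Z_s)$, and both sides have $r-1=\kappa s$ elements. In the same way, assign distinct spare lines $X$ to the pairs $((i,\xi),h)\in V\times E$, and take the boxes
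\[
[\,X\times\Z_s\mid P_{i,h}\times\{\xi\}\,],
\]
for which the flat function on $\Z_s$ is a character.

The time sides from Step 1, together with the sets $P_{i,h}\times\{x\}$, partition $(\Z_{m_0}\times\Z_r^*\times E)\times\Z_s$. The other time sides are the sets $X\times\Z_s$ for distinct spare lines $X$, and these lie outside that set. The same description applies in frequency. So all boxes chosen so far are pairwise disjoint.

\textbf{STEP 3.} By this description, the uncovered sets are now of the form $I\times\Z_s$ in time and $J\times\Z_s$ in frequency. The two sides of every box have the same size, so there is a bijection $\pi:I\to J$. Add the boxes $[\,\{i\}\times\Z_s\mid\{\pi(i)\}\times\Z_s\,]$ for $i\in I$, which come from the Gauss sequence of length $s$. Corollary \ref{boxes} now gives the mosaic.
\end{proof}

It remains to find collections of disjoint boxes with $k/m_0$ large. They will be built from punctured lines of many different prime orders.

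\begin{definition}
A finite set $\cL$ of primes is admissible if every $\ell\in\cL$ has the form $\ell=4a_\ell+1$ with $a_\ell$ odd and squarefree, and no member of $\cL$ divides any of the numbers $a_\ell$, $\ell\in\cL$.
\end{definition}

We use two standard facts on sums over primes $\ell$. First, for fixed coprime $b$ and $d$, Mertens' theorem for progressions \cite[Chapter 4]{MV} states that
\begin{equation}\label{mertens}
\sum_{\ell\leq x,\ \ell\equiv b\,(d)}\frac1\ell\sim\frac{\log\log x}{\varphi(d)}\qquad(x\to\infty).
\end{equation}
Second, there is an absolute constant $K$ such that
\begin{equation}\label{bt}
\sum_{\ell\leq x,\ \ell\equiv1\,(d)}\frac1\ell\leq K\,\frac{\log\log x}{\varphi(d)}\qquad(d\geq2,\ x\geq16).
\end{equation}
Indeed, the primes $\ell\leq3d$ contribute at most $2/d$. For the others apply partial summation to the Brun--Titchmarsh inequality \cite[Chapter 3]{MV}, by which there are $O\bigl(t/(\varphi(d)\log(t/d))\bigr)$ such primes up to $t$, uniformly for $t\geq3d$.

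\begin{lemma}\label{primes}
For every positive integer $M$ and every $R>0$ there is an admissible set $\cL$ such that $\sum_{\ell\in\cL}1/\ell\geq R$ and $\gcd(\ell a_\ell,M)=1$ for all $\ell\in\cL$.
\end{lemma}

\begin{proof}
We use a greedy selection of the kind studied by Erd\H{o}s \cite{Er}. Go through the primes $\ell\equiv5\pmod8$ in increasing order. Accept $\ell$ if the odd number $a_\ell=(\ell-1)/4$ is squarefree, $\gcd(\ell a_\ell,M)=1$, and no previously accepted prime divides $a_\ell$. Let $\mathcal A$ be the set of accepted primes. Every finite subset of $\mathcal A$ is admissible, so it suffices to prove that $\sum_{\ell\in\mathcal A}1/\ell$ diverges.

Suppose that it converges. For an odd prime $q$ put $d_q=q$ if $q\in\mathcal A$ or $q\mid M$, and $d_q=q^2$ otherwise. The series $\sum_q1/\varphi(d_q)$ converges and its terms are at most $1/2$. Therefore
\[
\eta=\prod_q\Bigl(1-\frac1{\varphi(d_q)}\Bigr)>0 .
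\]
A prime $\ell\equiv5\pmod8$ which does not divide $M$ is accepted as soon as
\begin{equation}\label{sieve}
\ell\not\equiv1\pmod{d_q}
\end{equation}
holds for all odd primes $q$. Fix $Q$ so large that $K\sum_{q>Q}1/\varphi(d_q)\leq\eta/8$. By \eqref{mertens} and the Chinese remainder theorem, the primes $\ell\leq x$ with $\ell\equiv5\pmod8$ which satisfy \eqref{sieve} for all $q\leq Q$ have reciprocal sum at least $(\eta/4+o(1))\log\log x$. By \eqref{bt}, those which violate \eqref{sieve} for some $q>Q$ contribute at most $(\eta/8)\log\log x$. Hence the reciprocal sum over $\mathcal A$ diverges, contrary to our assumption.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For every $C>0$ there is an $n$ for which the circulant complex Hadamard matrices of order $n$ contain an affine family with more than $Cm(n)$ parameters. The set of such $n$ has positive lower density.
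\end{theorem}

\begin{proof}
Put $R=3(C+2)$. Apply Lemma \ref{primes} with $M=1$ to get a set $\cL_1$, and then with $M=\prod_{\ell\in\cL_1}\ell a_\ell$ to get a set $\cL_2$. For $i=1,2$ let $s_i$ be the least common multiple of the numbers $a_\ell$, $\ell\in\cL_i$, and put
\[
s=s_1s_2,\qquad m_0=\prod_{\ell\in\cL_1\cup\cL_2}\ell .
\]
By admissibility and the choice of $M$, the odd numbers $s_1$, $s_2$, $m_0$ are pairwise coprime, and $s$ is squarefree.

Let $a\mid s_1$ and $b\mid s_2$. On $\Z_s=\prod_{p\mid s}\Z_p$ form the tensor product of $\delta_0$ at the primes dividing $a$, the constant $1$ at the primes dividing $b$, and $\chi_p$ at all other primes. It is flat of some type $(S_{a,b},T_{a,b})$, where
\begin{equation}\label{sizes}
|S_{a,b}|=b\,\varphi\Bigl(\frac{s}{ab}\Bigr),\qquad
|T_{a,b}|=a\,\varphi\Bigl(\frac{s}{ab}\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{gcds}
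\gcd(x,s_1)=a\ \text{ for }x\in S_{a,b},\qquad
\gcd(\xi,s_2)=b\ \text{ for }\xi\in T_{a,b}.
\end{equation}

For every $\ell\in\cL_1$, split $\Z_{m_0}$ into $m_0/\ell$ full lines of order $\ell$ and remove one point from each. By Lemma \ref{conference} this gives a collection $\mathcal X$ of punctured lines, with
\[
|\mathcal X|=m_0\sum_{\ell\in\cL_1}\frac1\ell\geq Rm_0 .
\]
Define $\mathcal Y$ in the same way from $\cL_2$, and let $k=\min(|\mathcal X|,|\mathcal Y|)\geq Rm_0$. Match $k$ members of $\mathcal X$ with $k$ members of $\mathcal Y$ arbitrarily. If $X$, of order $4a+1$, is matched with $Y$, of order $4b+1$, then take
\[
[\,X\times S_{a,b}\mid Y\times T_{a,b}\,].
\]
The two orders are distinct primes. As $|X|=4a$ and $|Y|=4b$, the two sides have the same size by \eqref{sizes}. So this is an $(m_0,s)$-box.

These $k$ boxes are pairwise disjoint. Indeed, two different members of $\mathcal X$ of the same order are disjoint. If their orders differ, then so do the values of $a$, and the corresponding sets $S_{a,b}$ are disjoint by \eqref{gcds}. In both cases the time sides are disjoint. The same argument, applied to $\mathcal Y$ and $b$, works for the frequency sides.

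Proposition \ref{completion} now provides a mosaic of length $n=m^2s$ with at least $Rm/3=(C+2)m$ pieces. Since $s$ is squarefree, $m(n)=m$. By Lemma \ref{phases} we obtain an affine family with more than $Cm(n)$ parameters.

Finally, let $n'$ be squarefree and coprime to $n$. Tensoring every piece with the Gauss sequence of length $n'$ gives a mosaic of length $nn'$ with the same number of pieces, and $m(nn')=m(n)$. The integers $nn'$ of this form have positive density.
\end{proof}

Recall that the cyclic $n$-roots correspond to the functions $f:\Z_n\to\mathbb{C}\setminus\{0\}$ with $f(0)=1$ and $\sum_xf(x+t)/f(x)=0$ for all $t\neq0$. For $f=\sum z_ju_j$ as in Lemma \ref{phases}, these sums are Laurent polynomials in the $z_j$. They vanish on the unit torus, hence identically. So our results carry over to the complex solutions.

\begin{corollary}
The variety of cyclic $48$-roots has dimension at least $4$. For every $C$ there is an $n$ such that the unimodular cyclic $n$-roots are Zariski dense in an irreducible subvariety of dimension greater than $Cm(n)$.
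\end{corollary}

\begin{rem}
By the uncertainty principle \cite{DS}, a flat function of type $(S,T)$ on $\Z_n$ satisfies $|S||T|\geq n$. So a mosaic has at most $\sqrt n$ pieces, and by Lemma \ref{phases} an affine family has at most $\sqrt n-1$ parameters. In particular, no affine counterexample to \eqref{conj} exists when $n$ is a perfect square.
\end{rem}

We have shown that $D(n)$ is not bounded by any constant multiple of $m(n)$. The growth of $D(n)/m(n)$ obtained here is very slow, and its true rate remains to be found. Our construction also needs $m(n)$ to grow. It does not tell whether $D(n)$ is bounded when $m(n)$ is fixed, or whether a continuous family of bi-unimodular sequences can have squarefree length.

\end{document}
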